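\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[a4paper,total={5.7in,8.8in}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\setlist[enumerate]{label=(\arabic*),leftmargin=*}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Alg}{\mathrm{Alg}}
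\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\FMP}{\mathrm{FMP}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\title{Operadic moduli problems via an Eilenberg--Moore argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calaque, Campos and Nuiten proved that formal moduli problems over a connective splendid operad are equivalent to algebras over the dual of its bar construction. We give a short proof of their theorem in full generality: the base is a dg-category, operations of arity zero and one are allowed, and the equivalence is natural in the operad. The proof rests on one connectivity estimate for the bar construction of a cube of algebras. It needs no biduality theorem, no strict models of Artin algebras and no hypercovers.
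\end{abstract}

\tableofcontents

\section{Introduction}

Infinitesimal deformations in characteristic zero are governed by differential graded Lie algebras. Pridham \cite{Pri} and Lurie \cite{DAGX} turned this old principle into a theorem: dg Lie algebras are equivalent to \emph{formal moduli problems}, which are space-valued functors on Artin commutative dg-algebras subject to a gluing condition. Lie algebras occur here because they are Koszul dual to commutative algebras. Calaque, Campos and Nuiten \cite{CCN} confirmed this explanation by extending the theorem from the commutative operad to a large class of operads. Our aim is to give a short proof of their result.

\subsection*{Statement of results}

An augmented operad $\PP$ determines an $\infty$-category $\FMP_\PP$ of formal moduli problems, each of which has a tangent complex $T(F)$. The definitions are recalled in Section~\ref{sec:fmp}. The most familiar case of the result reads as follows.

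\begin{theorem}[{\cite[Theorem 1.1]{CCN}}]\label{thm:koszul}
Let $\PP$ be a nonpositively graded Koszul binary quadratic operad over a field $k$ of characteristic zero, with Koszul dual $\PP^!$. Then $F\mapsto T(F)[-1]$ lifts to an equivalence $\FMP_\PP\simeq\Alg_{\PP^!}$.
\end{theorem}

In the general statement the field is replaced by a dg-category $\kk$, and $\PP$ is a coloured operad augmented over $\kk$ (see Section~\ref{sec:conv}). The role of the Koszul dual is taken by the $\kk^\op$-operad $\DD(\PP)=(\B\PP)^\vee$, the dual of the bar construction of $\PP$ relative to $\kk$. Koszulness gives way to the following condition from \cite{CCN}.

\begin{definition}\label{def:splendid}
Let $\PP^{\geq1}\subseteq\PP$ consist of the operations of positive arity, and view $\PP(1)$ as a quotient operad of $\PP^{\geq1}$. One calls $\PP$ \emph{splendid} if, for each $r$, the derived composition product $\PP(1)\circ^h_{\PP^{\geq1}}\PP(1)$ has no cohomology in degrees $>-r$ in all sufficiently large arities.
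\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{CCN}}]\label{thm:main}
Let $\kk$ be a dg-category over a field of characteristic zero, with cohomology concentrated in degrees $[-N,0]$ for some $N$. Let $\PP$ be a connective splendid $\kk$-operad. Then $F\mapsto T(F)$ lifts to an equivalence of $\infty$-categories
\[
\FMP_\PP\xrightarrow{\ \sim\ }\Alg_{\DD(\PP)},
\]
which is natural in $\PP$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}, assuming Theorem~\ref{thm:main}]
Here $\PP(0)=0$ and $\PP(1)=k$. By Koszulness, $k\circ^h_\PP k\simeq\B\PP$ is quasi-isomorphic to the quadratic dual cooperad, whose part of arity $n$ lies in degrees $\leq 1-n$. So $\PP$ is splendid. Dualizing shows that $\DD(\PP)$ is quasi-isomorphic to the operad governing $\PP^!$-algebra structures on the shift $V[-1]$ of a complex $V$.
\end{proof}

As in \cite{DAGX,CCN}, we construct the inverse equivalence. The dual $\DD(A)$ of the bar construction of a $\PP$-algebra $A$ is a $\DD(\PP)$-algebra, and the inverse sends $\g$ to $\Map(\DD(-),\g)$. The main difficulty is to show that $\DD$ takes a square zero extension $A'=A\times_K0$ to a pushout. Pushouts of algebras are hard to compute, but geometric realizations are computed on underlying complexes. We therefore resolve $A'$ by the cosimplicial algebra $A\times K^\bullet$ and prove the Eilenberg--Moore formula
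\[
\big|\DD(A\times K^\bullet)\big|\simeq\DD(A').
\]
This is a statement about complexes. Its proof comes down to the fact that a set with at most $s$ elements does not surject onto one with $s+1$ elements. The pushout property follows from it by a formal induction.

The proof in \cite{CCN} takes a different route. It replaces Artin algebras by strictly nilpotent models, finds a cofibrant polynomial subalgebra of $\DD(A)$, and shows that its inclusion is a quasi-isomorphism using a tower of quasi-free resolutions of the truncations of $\PP$. This yields a biduality theorem, which feeds into Lurie's criterion \cite[Theorem 1.3.12]{DAGX}. That criterion is in turn proved with hypercovers by pro-representable functors. We use none of these steps. In particular, the criterion is replaced by Lemma~\ref{lem:tangent} and Theorem~\ref{thm:formal}, which we prove directly.

A second approach is due to Le Grignou and Roca i Lucio \cite{LGR}. Over a field of any characteristic, they characterize the operads for which the correspondence holds, and they check their condition under an analogue of splendidness when there are no nullary operations. They use model structures on non-conilpotent coalgebras and on absolute algebras, together with a cellular presentation theorem for algebras over a monad. Our argument involves no such intermediate categories and works over a dg-category, but it does not address positive characteristic.

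Several of our ingredients have well-known antecedents. The cosimplicial resolution goes back to Eilenberg and Moore \cite{EM}, and the cubical estimate is of the kind used in Goodwillie calculus \cite{Goo}. The interplay of polynomial functors and totalizations is central to the deformation theory of Brantner and Mathew \cite{BM}, whose comonadicity argument covers certain reduced operads of finite type. For reduced operads, our filtration of the bar construction is the usual arity filtration of Quillen homology (see e.g.\ \cite[Section 2]{Heu}). We combine it with the count of nullary operations from \cite[Section 5.3]{CCN}. Compatibility of tangent complexes with sifted colimits is also a theme of \cite{DAGX,GR}.

\subsection{Outline}

Section~\ref{sec:fmp} recalls formal moduli problems and proves a lemma on their tangent spectra. Section~\ref{sec:formal} reduces the equivalence to two properties of $\DD$, which are verified in Section~\ref{sec:main}. Section~\ref{sec:nat} treats naturality, following the fibrational method of \cite[Section 6]{CCN}. Appendix~\ref{sec:app} proves, over a dg-category, the one classical lemma on bar constructions that we need. No result of \cite{CCN} is assumed.

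\subsection{Conventions}\label{sec:conv}

Complexes are cohomologically graded, over a field $k$ of characteristic zero. A complex, or a family of complexes, is \emph{$r$-connective} if its cohomology vanishes in degrees $>-r$. \emph{Connective} means $0$-connective.

\medskip\noindent\textbf{Modules.}
The objects of the small dg-category $\kk$ are called colours. A $\kk$-module is a dg-functor from $\kk$ to complexes. We use the projective model structure on modules and write $\Mod_\kk$ for the associated $\infty$-category. Put $\kk_c=\kk(c,-)$. The dual of a $\kk$-module $X$ is the $\kk^\op$-module $X^\vee(c)=\Hom_\kk(X,\kk_c)$.

Over a connective dg-category, an $r$-connective module has a cell resolution with generators in degrees $\leq-r$. Hence connectivities add under derived tensor products. Moreover, if the cohomology of $\kk$ lies in degrees $[-N,0]$, then the derived dual satisfies
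\begin{equation}\label{eq:dual}
X\text{ is $r$-connective}\quad\Longrightarrow\quad H^i(X^\vee)=0\ \text{ for }i<r-N.
\end{equation}

\noindent\textbf{Operads.}
A \emph{$\kk$-operad} is a dg operad $\PP$ with the same colours as $\kk$, together with operad maps $\kk\to\PP\to\kk$ whose composite is the identity. Its augmentation ideal is $\overline\PP$. The operations of arity $n$ form a $\kk$-$\kk^{\otimes n}$-bimodule $\PP(n)$, and relative composition products are given by
\[
X\circ_\kk Y=\bigoplus_{n\geq0}\big(X(n)\otimes_{\kk^{\otimes n}}Y^{\otimes n}\big)_{\Sigma_n}.
\]
Every $\kk$-module is a \emph{trivial} $\PP$-algebra through the augmentation. The zero module is the terminal algebra and $\PP(0)$ is the initial one.

A symmetric sequence $X$ is \emph{$\kk$-cofibrant} if all the $\kk$-modules $X(c_1,\dots,c_n;-)$ are cofibrant, and $X^\vee$ is formed by dualizing these modules. Algebras are regarded as sequences in arity zero. As in \cite{CCN}, the operad $\PP$ is always taken to be $\kk$-cofibrant. We do not require this of $\DD(\PP)$.

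\medskip\noindent\textbf{Quoted results.}
Besides basic $\infty$-category theory \cite{HTT}, we use the following facts. The last is needed only for naturality.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{q:model} The algebras over a coloured dg operad $\QQ$ form a model category, with the quasi-isomorphisms as weak equivalences and the surjections as fibrations. Its cofibrant objects are the retracts of \emph{cell algebras}, which are built by successively adjoining generators that kill cocycles. A quasi-isomorphism of operads induces a Quillen equivalence \cite[Section 2]{HinR}. This also covers left $\QQ$-modules, since they are algebras over another coloured operad.
\item\label{q:sifted} The associated $\infty$-category $\Alg_\QQ$ is presentable. Its forgetful functor to families of complexes is conservative and preserves limits and sifted colimits \cite[Appendix A]{HNP}.
\item\label{q:cube} The colimit of a simplicial object over $\Delta_{\leq s}^\op$ agrees with its colimit over the opposite of the poset of nonempty subsets of $[s]=\{0,\dots,s\}$ \cite[Lemma 1.2.4.17]{HA}.
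\item\label{q:loc} Suppose that the fibres of a cocartesian fibration carry weak equivalences which are preserved by the transport functors. Inverting them gives a cocartesian fibration whose fibres and transport functors are the localizations of the original ones \cite[Proposition 2.1.4]{HinL}. The same holds for cartesian fibrations.
\end{enumerate}
Limits and colimits of algebras are always taken in the $\infty$-categorical sense.

\section{Moduli problems and their tangent spectra}\label{sec:fmp}

In this section $\PP$ is an arbitrary $\kk$-operad. We recall the definitions of \cite[Section 2]{CCN} and express the tangent spectra of a formal moduli problem in terms of representable ones.

\begin{definition}
An \emph{elementary square} is a pullback square in $\Alg_\PP$ of the form
\begin{equation}\label{eq:square}
\begin{tikzcd}
A'\arrow[r]\arrow[d] & 0\arrow[d]\\
A\arrow[r] & K,
\end{tikzcd}
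\end{equation}
where $K=\kk_c[n]$ is a trivial algebra with $n\geq1$, and the right vertical map comes from the zero map of modules. The \emph{Artin algebras} form the smallest full subcategory $\Art_\PP\subseteq\Alg_\PP$ that contains $0$, and contains $A'$ whenever it contains $A$.

A \emph{formal moduli problem} is a functor $F\colon\Art_\PP\to\sS$ to spaces such that $F(0)\simeq\ast$ and $F$ takes elementary squares with $A$ Artin to pullbacks. These functors span the full subcategory $\FMP_\PP\subseteq\Fun(\Art_\PP,\sS)$.
\end{definition}

The algebras $\kk_c[n]\simeq0\times_{\kk_c[n+1]}0$ are Artin for $n\geq0$, and one may equally start the inductive definition from them, as in \cite{CCN}. Every Artin algebra $A$ gives a formal moduli problem $\Spf(A)=\Map_\PP(A,-)$.

Let $\MM\subseteq\Mod_\kk$ be the full subcategory of finite direct sums of modules $\kk_c[n]$ with $n\geq0$, including the zero module.

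\begin{definition}\label{def:tangent}
For a formal moduli problem $F$ and a colour $c$, the pointed spaces $F(\kk_c[n])$, $n\geq0$, form an $\Omega$-spectrum $T_c(F)$. The \emph{tangent complex} is the $\kk^\op$-module $T(F)$ with equivalences $\Map_{\kk^\op}(M^\vee,T(F))\simeq F(M)$ natural in $M\in\MM$. Its underlying spectra are the $T_c(F)$.
\end{definition}

Our arguments only involve the spectra $T_c(F)$. The module $T(F)$ will be exhibited in Theorem~\ref{thm:formal}.

\begin{lemma}\label{lem:tangent}
\leavevmode
\begin{enumerate}
\item\label{it:cons} A map of formal moduli problems that induces equivalences on all $T_c$ is an equivalence.
\item\label{it:sift} Let $F$ be a formal moduli problem and let $\II$ be the $\infty$-category of maps $\Spf(A)\to F$ with $A$ Artin. Then $\II$ is sifted, and $\colim_\II T_c(\Spf(A))\to T_c(F)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
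A map as in \ref{it:cons} is an equivalence at $0$ and at every $\kk_c[n]$. By induction along elementary squares, it is an equivalence at every Artin algebra.

For \ref{it:sift}, let $A$ and $B$ be Artin. In the situation of \eqref{eq:square} we have $A'\times B\simeq(A\times B)\times_K0$. Induction on $A$ therefore shows that $A\times B$ is Artin and that $F(A\times B)\simeq F(A)\times F(B)$. Thus $\II$ has finite coproducts, so it is sifted.

Like any functor, $F$ is the pointwise colimit of the $\Spf(A)$ over $\II$. Evaluating at $\kk_c[n]$, we see that the $n$-th space of $T_c(F)$ is the colimit of the $n$-th spaces of the spectra $T_c(\Spf(A))$. Since $\II$ is weakly contractible, this is also a colimit of pointed spaces. Finally, $\Omega$-spectra satisfy $\Map(X,Y)\simeq\lim_n\Map_*(X_n,Y_n)$, so a cocone of $\Omega$-spectra that is a colimit in each level is a colimit of spectra.
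\end{proof}

\section{From algebras to moduli problems}\label{sec:formal}

We now recall the duality functor $\DD$ and isolate two properties of it that imply the desired equivalence. The $\kk$-operad $\PP$ is still arbitrary.

\subsection{The dual of an algebra}

The bar construction is defined as over a field \cite[Sections 6.5 and 11.2]{LV}. We spell it out because we will need its description by trees. Trees are finite and rooted, and vertices may have any arity $n\geq0$. Leaves do not count as vertices, and the \emph{trivial tree} consists of a single leaf. A \emph{top vertex} is one all of whose inputs are leaves. In particular, nullary vertices are top vertices.

\begin{construction}
Let $A$ be a $\PP$-algebra. Label the $n$-ary vertices of a tree by $\overline\PP(n)[1]$ and its leaves by $A$, take the tensor product over $\kk$ along the edges, and divide by the automorphisms of the tree. The sum over all isomorphism classes of trees is the $\kk$-module $\B(A)=\B_\PP(A)$. Write $\sigma$ for the shift. The differential is the sum, with Koszul signs, of
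\begin{itemize}
\item the internal differentials of the labels;
\item the \emph{contractions} $\sigma\mu\circ_i\sigma\nu\mapsto(-1)^{|\mu|}\sigma(\mu\circ_i\nu)$ of edges between two vertices;
\item the \emph{evaluations} $(\sigma\mu;a_1,\dots,a_n)\mapsto\mu(a_1,\dots,a_n)$, which replace a top vertex and its inputs by a single leaf.
\end{itemize}
The same formulas define $\B(Y)$ for a left $\PP$-module $Y$. Projection to the trivial tree gives a natural chain map to the indecomposables,
\[
\epsilon\colon\B(Y)\longrightarrow\kk\circ_\PP Y.
\]
For $Y=\kk$, placed in arity one, we obtain the bar construction $\CC=\B\PP$ of the operad.

As a graded module, $\B(A)=\CC\circ_\kk A$. Cutting a tree in all possible ways into a lower tree and the trees grafted onto its leaves makes $\CC$ a cooperad and $\B(A)$ a $\CC$-coalgebra. Dually, $\QQ=\DD(\PP)=\CC^\vee$ is a $\kk^\op$-operad and
\[
\DD(A)=\B(A)^\vee
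\]
is a $\QQ$-algebra.
\end{construction}

The following lemma is classical over a field. Its proof is in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:bar}
The following hold for $\PP$-algebras and for left $\PP$-modules.
\begin{enumerate}
\item\label{it:inv} The functor $\B$ preserves $\kk$-cofibrant objects and quasi-isomorphisms between them.
\item\label{it:indec} If $Y$ is cofibrant, then it is $\kk$-cofibrant and $\epsilon\colon\B(Y)\to\kk\circ_\PP Y$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

By restricting to $\kk$-cofibrant algebras, we thus obtain functors of $\infty$-categories
\[
\B\colon\Alg_\PP\longrightarrow\Mod_\kk,\qquad\DD\colon\Alg_\PP^\op\longrightarrow\Alg_\QQ.
\]
For a trivial algebra $M$, let $\xi\colon M^\vee\to\DD(M)$ be the dual of $\epsilon\colon\B(M)\to M$. It is natural in the module $M$.

\begin{lemma}\label{lem:der}
For $A\in\Alg_\PP$ and $M\in\MM$, the following composite is an equivalence:
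\[
\Map_\PP(A,M)\xrightarrow{\ \DD\ }\Map_\QQ\big(\DD(M),\DD(A)\big)\xrightarrow{\ \xi^*\ }\Map_{\kk^\op}\big(M^\vee,\DD(A)\big).
\]
\end{lemma}

\begin{proof}
Taking indecomposables is left Quillen adjoint to taking trivial algebras. By Lemma~\ref{lem:bar}, the derived left adjoint is $\B$ and the counit is $\epsilon$. The composite is therefore the adjunction equivalence $\Map_\PP(A,M)\simeq\Map_\kk(\B(A),M)$ followed by dualization. Dualization is an equivalence on this mapping space because $M$ is finitely generated and free.
\end{proof}

\subsection{A criterion for equivalence}

\begin{theorem}\label{thm:formal}
Suppose that the following two conditions hold.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{it:A} For $M\in\MM$, the map $\Free_\QQ(M^\vee)\to\DD(M)$ induced by $\xi$ is an equivalence.
\item\label{it:B} The functor $\DD$ takes elementary squares of Artin algebras to pushouts.
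\end{enumerate}
Then $\g\mapsto\MC_\g=\Map_\QQ(\DD(-),\g)$ is an equivalence $\MC\colon\Alg_\QQ\to\FMP_\PP$, and $T(\MC_\g)\simeq\g$ naturally in $\g$.
\end{theorem}

\begin{proof}
By \ref{it:A} with $M=0$, the algebra $\DD(0)$ is initial. Together with \ref{it:B}, this shows that $\MC_\g$ is a formal moduli problem. By \ref{it:A} again, $\MC_\g(M)\simeq\Map_{\kk^\op}(M^\vee,\g)$ naturally in $M\in\MM$ and in $\g$, which says that $T(\MC_\g)\simeq\g$. It follows from \ref{q:sifted} that $\MC$ is conservative and that each $T_c\circ\MC$ preserves sifted colimits.

The functor $\MC$ has the left adjoint $L(F)=\colim_\II\DD(A)$, with $\II$ as in Lemma~\ref{lem:tangent}. Since $\MC$ is conservative, it suffices to show that the unit $F\to\MC_{L(F)}$ is an equivalence. Naturality of the unit gives a commutative square
\[
\begin{tikzcd}
\colim_\II T_c(\Spf(A))\arrow[r]\arrow[d] & \colim_\II T_c(\MC_{\DD(A)})\arrow[d]\\
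T_c(F)\arrow[r] & T_c(\MC_{L(F)}).
\end{tikzcd}
\]
The left map is an equivalence by Lemma~\ref{lem:tangent}\ref{it:sift}, and the right map is one because $\II$ is sifted. The unit $\Spf(A)\to\MC_{\DD(A)}$, evaluated at $M=\kk_c[n]$, is the first arrow in Lemma~\ref{lem:der}. The second arrow there is an equivalence by \ref{it:A}, hence so is the first. Thus the top map of the square is an equivalence, and therefore so is the bottom map. We conclude by Lemma~\ref{lem:tangent}\ref{it:cons}.
\end{proof}

\section{Cohomology of square zero extensions}\label{sec:main}

Throughout this section, $\kk$ and $\PP$ satisfy the hypotheses of Theorem~\ref{thm:main}. We prove the following result, which gives the equivalence asserted there.

\begin{theorem}\label{thm:AB}
Conditions \ref{it:A} and \ref{it:B} of Theorem~\ref{thm:formal} hold.
\end{theorem}

\subsection{Filtering the bar construction}

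Write $R=\PP(1)$. This is a connective dg-category, and also a left $\PP^{\geq1}$-module in arity one. Put
\[
E=\B_{\PP^{\geq1}}(R).
\]
The right action of $R$ on itself makes $E(m)$ a $\kk$-$R^{\otimes m}$-bimodule. Splendidness enters the proof only through the next lemma.

\begin{lemma}\label{lem:E}
For every $r$ there is an $m(r)\geq0$ such that $E(m)$ is $r$-connective for all $m>m(r)$.
\end{lemma}

\begin{proof}
Choose a cofibrant resolution $Y\to R$ of left $\PP^{\geq1}$-modules. Then $Z=R\circ_{\PP^{\geq1}}Y$ is the derived composition product of Definition~\ref{def:splendid}, and it is a cofibrant left $R$-module in each arity. Lemma~\ref{lem:bar} gives
\[
E\simeq\B_{\PP^{\geq1}}(Y)\simeq\kk\circ_{\PP^{\geq1}}Y=\kk\otimes_RZ.
\]
Since $\kk$ and $R$ are connective, $E(m)$ is $r$-connective whenever $Z(m)$ is.
\end{proof}

For a $\PP$-algebra $A$, let $\widetilde A$ be the cone of the natural map of $R$-modules $\PP(0)\to A$. It is connective if $A$ is.

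\begin{lemma}\label{lem:filt}
The functor $\B\colon\Alg_\PP\to\Mod_\kk$ has an exhaustive filtration $0=F_0\B\to F_1\B\to\cdots$ such that $\gr_m\B(A)$ is a natural retract of
\[
G_m(A)=E(m)\otimes^h_{R^{\otimes m}}\widetilde A^{\otimes m}.
\]
\end{lemma}

\begin{proof}
Let $A$ be $\kk$-cofibrant. Call the leaves and the nullary vertices of a tree its \emph{tips}, and let $F_m\B(A)$ be spanned by the trees with at most $m$ tips. Two kinds of terms in the differential lower the number of tips: evaluating a vertex of arity $\geq2$, and contracting a nullary vertex into a vertex of arity $\geq2$. All other terms preserve it.

Now regard the nullary vertices as leaves labelled by $\PP(0)[1]$, so that all tips become leaves labelled by $A\oplus\PP(0)[1]$. Evaluation of nullary vertices turns this module into the cone $\widetilde A$. Evaluating a unary vertex, or contracting a nullary vertex into a unary one, is the action of $R$ on $\widetilde A$. The remaining contractions are those of $\PP^{\geq1}$. Hence, with $\PP^{\geq1}$ acting on $\widetilde A$ through $R$,
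\[
\gr\,\B(A)\cong\B_{\PP^{\geq1}}(\widetilde A)\cong\bigoplus_{m\geq1}\big(E(m)\otimes_{R^{\otimes m}}\widetilde A^{\otimes m}\big)_{\Sigma_m}.
\]
Both $\widetilde A$ and its cofibrant resolution as an $R$-module are $\kk$-cofibrant. By Lemma~\ref{lem:bar}\ref{it:inv}, we may therefore replace the tensor product by the derived one. In particular the filtration is invariant under quasi-isomorphisms. Finally, $\Sigma_m$-coinvariants are a natural retract in characteristic zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:AB}}

\begin{proof}[Proof of \ref{it:A}]
Let $M\in\MM$. All evaluations vanish on a trivial algebra, so $\B(M)$ is the direct sum of the subcomplexes
\[
\B^{(n)}=\big(\CC(n)\otimes_{\kk^{\otimes n}}M^{\otimes n}\big)_{\Sigma_n}
\]
of trees with $n$ leaves. Since $M$ is finitely generated and free, the map $\Free_\QQ(M^\vee)\to\DD(M)$ identifies the summand of arity $n$ with $(\B^{(n)})^\vee$, by the norm isomorphism from $\Sigma_n$-coinvariants to invariants. It is thus the inclusion
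\[
\bigoplus_n(\B^{(n)})^\vee\longrightarrow\prod_n(\B^{(n)})^\vee.
\]
A tree with $n$ leaves has at least $n$ tips. So for $n>m(r)$, the complex $\B^{(n)}$ is a summand of $\B(M)/F_{m(r)}\B(M)$, which is $r$-connective by Lemmas~\ref{lem:E} and~\ref{lem:filt}. By \eqref{eq:dual}, only finitely many $(\B^{(n)})^\vee$ have cohomology in any given degree. The inclusion is therefore a quasi-isomorphism.
\end{proof}

For \ref{it:B} we use the following resolution. Consider an elementary square \eqref{eq:square}. For a finite set $U$, put
\[
K_U=\bigoplus_{u\in U}K,\qquad A_U=A\times_KK_U,
\]
where $K_U$ is a trivial algebra mapping to $K$ by the sum map. Both are covariant functors of $U$. We have $A_\emptyset=A'$, and $[s]\mapsto A_{[s]}$ is a cosimplicial algebra under $A'$.

\begin{proposition}[Eilenberg--Moore formula]\label{prop:EM}
If $A$ is connective, then the map
\[
\colim_{[s]\in\Delta^\op}\DD(A_{[s]})\longrightarrow\DD(A_\emptyset)
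\]
is an equivalence of $\QQ$-algebras.
\end{proposition}

We prove this in Section~\ref{sec:EM}, after showing how it implies \ref{it:B}.

\begin{proof}[Proof of \ref{it:B}]
Say that $A$ is a \emph{K\"unneth algebra} if it is connective and the map $\DD(A)\sqcup\DD(M)\to\DD(A\times M)$ is an equivalence for all $M\in\MM$. By \ref{it:A}, every object of $\MM$ is K\"unneth. It follows that if $A$ is K\"unneth, then so is $A\times M$ for $M\in\MM$. We claim that for an elementary square \eqref{eq:square} with $A$ K\"unneth,
\begin{enumerate}[label=(\roman*)]
\item $\DD$ takes the square to a pushout, and
\item $A'$ is K\"unneth.
\end{enumerate}
By (ii) all Artin algebras are then K\"unneth, so that (i) gives \ref{it:B}.

For (i), consider the following square, which depends functorially on $U$:
\[
\begin{tikzcd}
\DD(K)\arrow[r]\arrow[d] & \DD(A)\arrow[d]\\
\DD(K_U)\arrow[r] & \DD(A_U).
\end{tikzcd}
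\]
If $U\neq\emptyset$, then $K_U\to K$ is isomorphic to a projection $K\times M\to K$ with $M\in\MM$, and $A_U\simeq A\times M$. The square is then a pushout, because $A$ and $K$ are K\"unneth. By Proposition~\ref{prop:EM}, applied to $A\to K$ and to the identity of $K$, the square for $U=\emptyset$ is the colimit over $\Delta^\op$ of the squares for $U=[s]$. Hence it is a pushout too.

For (ii), the algebra $A'$ is connective since $K$ is $1$-connective. Let $M\in\MM$ and consider the diagram of pullback squares
\[
\begin{tikzcd}
A'\times M\arrow[r]\arrow[d] & A'\arrow[r]\arrow[d] & 0\arrow[d]\\
A\times M\arrow[r]\arrow[d] & A\arrow[r]\arrow[d] & K\\
M\arrow[r] & 0.
\end{tikzcd}
\]
By (i) for $A$ and for $A\times M$, the functor $\DD$ takes the right square and the top rectangle to pushouts. So it does the same to the top left square. It also takes the bottom square to a pushout, since $A$ is K\"unneth and $\DD(0)$ is initial. Hence it takes the left rectangle to a pushout, which proves (ii).
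\end{proof}

\subsection{Proof of Proposition~\ref{prop:EM}}\label{sec:EM}

By \ref{q:sifted}, we may compute the colimit in $\kk^\op$-modules. Fix $r$ and $s\geq m(r)$. A functor $\Phi$ from finite sets to $\Mod_\kk$ restricts to an $(s+1)$-cube on the subsets $U\subseteq[s]$. Let $\tau(\Phi)$ be the total cofibre of this cube. The operation $\tau$ preserves colimits in $\Phi$. We claim that
\begin{equation}\label{eq:estimate}
\tau\big(U\mapsto\B(A_U)\big)\ \text{ is $(r+s+1)$-connective.}
\end{equation}
By Lemma~\ref{lem:filt}, it suffices to prove this with $\B$ replaced by $G_m$, for each $m$.

The fibre of $A_U\to K_U$ is $A'$. This gives a cofibre sequence of $R$-modules, natural in $U$,
\[
\widetilde{A'}\longrightarrow\widetilde{A_U}\longrightarrow\bigoplus_UK.
\]
Apply it in each of the $m$ tensor factors of $G_m(A_U)$. We find that $U\mapsto G_m(A_U)$ is a finite iterated extension of functors of the form
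\[
\Phi(U)=\bigoplus_{u\colon\{1,\dots,j\}\to U}W,\qquad0\leq j\leq m.
\]
Here $W$ is a derived tensor product of $E(m)$ with $j$ copies of $K$ and $m-j$ copies of $\widetilde{A'}$, and does not depend on $U$.

The cube of $\Phi$ is a direct sum of cubes indexed by the maps $u\colon\{1,\dots,j\}\to[s]$. The summand for $u$ has value $W$ at the subsets containing the image of $u$, and value $0$ elsewhere. If $u$ misses some $i\in[s]$, this summand is constant in direction $i$, so its total cofibre vanishes. If $u$ is surjective, its total cofibre is $W$. Therefore
\[
\tau(\Phi)\simeq\bigoplus_{\{1,\dots,j\}\twoheadrightarrow[s]}W.
\]
This is zero unless $j\geq s+1$. In that case $m\geq j>m(r)$, so $E(m)$ is $r$-connective. Since $K$ is $1$-connective and $\widetilde{A'}$ is connective, $W$ is then $(r+j)$-connective, and $r+j\geq r+s+1$. This proves \eqref{eq:estimate}.

The total fibre of an $(s+1)$-cube is the $(s+1)$-fold desuspension of its total cofibre. So the total fibre of the cube $\B(A_U)$ is $r$-connective. Its dual is the total cofibre of the dual cube, which by \ref{q:cube} is the cofibre of
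\[
\colim_{[t]\in\Delta_{\leq s}^\op}\DD(A_{[t]})\longrightarrow\DD(A_\emptyset).
\]
By \eqref{eq:dual}, this cofibre has no cohomology in degrees $<r-N$. This holds for all $s\geq m(r)$, so passing to the colimit over $s$ gives the same vanishing for the cofibre of the map in the proposition. As $r$ was arbitrary, that cofibre is zero.\qed

\section{Varying the operad}\label{sec:nat}

It remains to prove the naturality asserted in Theorem~\ref{thm:main}. Fix $\kk$ as there. Let $\OO$ be the ordinary category of $\kk$-cofibrant, connective, splendid $\kk$-operads, and let $\mathrm{Op}^+_\kk$ be its localization at the quasi-isomorphisms.

A map $f\colon\PP\to\PP'$ in $\OO$ induces $\DD(f)\colon\DD(\PP')\to\DD(\PP)$. Restriction $\DD(f)^*$ along this map has a left adjoint $\DD(f)_!$. Restriction $f^*$ along $f$ preserves limits and trivial algebras, hence also elementary squares and Artin algebras.

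\begin{proposition}
The equivalences $\MC\colon\Alg_{\DD(\PP)}\to\FMP_\PP$ form a natural equivalence of functors on $\mathrm{Op}^+_\kk$. Here $f$ acts on the source by $\DD(f)^*$ and on the target by $F\mapsto F\circ f^*$.
\end{proposition}

\begin{proof}
For a $\PP'$-algebra $A$, applying $f$ to the vertex labels gives a map $\B_\PP(f^*A)\to\B_{\PP'}(A)$. Its dual is adjoint to a map
\[
\theta_A\colon\DD(f)_!\,\DD(A)\longrightarrow\DD(f^*A).
\]
This map is compatible with $\xi$, so by \ref{it:A} it is an equivalence for $A\in\MM$. By \ref{it:B}, both sides take elementary squares of Artin algebras to pushouts. Hence $\theta_A$ is an equivalence for every Artin algebra $A$.

To make these equivalences coherent, consider two ordinary categories over $\OO$. The first consists of pairs $(\PP,A)$ with $A$ a $\kk$-cofibrant $\PP$-algebra, and a morphism $(\PP,A)\to(\PP',B)$ is a pair $(f,\,A\to f^*B)$. It is a cartesian fibration. The second consists of pairs $(\PP,\g)$ with $\g$ a $\DD(\PP)$-algebra, and a morphism $(\PP,\g)\to(\PP',\mathfrak h)$ is a pair $(f,\,\mathfrak h\to\DD(f)^*\g)$. It is a cocartesian fibration. The assignment $(\PP,A)\mapsto(\PP,\B_\PP(A)^\vee)$ is a functor over $\OO$ from the first to the second, and it preserves fibrewise quasi-isomorphisms.

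Invert these quasi-isomorphisms using \ref{q:loc}, and restrict to Artin algebras. The source becomes a cartesian fibration with fibres $\Art_\PP$. The target becomes a cocartesian fibration with fibres $\Alg_{\DD(\PP)}^\op$, which is also cartesian because the adjoints $\DD(f)_!$ exist \cite[Corollary 5.2.2.5]{HTT}. The invertibility of $\theta$ says that the functor between them preserves cartesian edges.

By straightening, $\DD\colon\Art_\PP^\op\to\Alg_{\DD(\PP)}$ is thus a natural transformation of functors on $\OO^\op$, with transition functors $f^*$ and $\DD(f)_!$. The latter preserve colimits, so the transformation extends to the free cocompletions $\Fun(\Art_\PP,\sS)$. Passing to right adjoints shows that $\MC$ is natural on $\OO$, with the stated transition functors. Finally, by \ref{q:model} a quasi-isomorphism $f$ induces an equivalence on Artin algebras, hence on formal moduli problems. The natural equivalence therefore descends to $\mathrm{Op}^+_\kk$.
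\end{proof}

Together with Theorems~\ref{thm:formal} and~\ref{thm:AB}, this proves Theorem~\ref{thm:main}.

\appendix

\section{Bar constructions over a dg-category}\label{sec:app}

We prove Lemma~\ref{lem:bar} by adapting the usual argument over a field (cf.\ \cite[Section 6.5]{LV}). We use three elementary facts about modules.
\begin{itemize}
\item If $X$ is a $\kk$-cofibrant $\kk$-$\kk^{\otimes n}$-bimodule and $Y_1,\dots,Y_n$ are cofibrant modules, then $X\otimes_{\kk^{\otimes n}}(Y_1\otimes\dots\otimes Y_n)$ is cofibrant and computes the derived tensor product. Indeed, $Y_1\otimes\dots\otimes Y_n$ is a cofibrant $\kk^{\otimes n}$-module, and $X\otimes_{\kk^{\otimes n}}-$ is left Quillen.
\item Coinvariants under a finite group are a natural retract, so they preserve cofibrant modules and quasi-isomorphisms.
\item A module is cofibrant if it has an exhaustive increasing filtration, indexed by $\mathbb N$, with cofibrant associated graded. A filtered map is a quasi-isomorphism if it is one on the associated graded of such filtrations.
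\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:bar}]
For \ref{it:inv}, filter $\B(Y)$ by the number of vertices. Only the internal differential survives on the associated graded. The latter is a sum of coinvariants of iterated tensor products of the kind above, so the three facts apply.

For \ref{it:indec}, suppose first that $Y=\PP\circ_\kk V$ is free on $V$, where $V$ is in each arity a sum of shifts of modules $\kk_c$. Then $Y$ is $\kk$-cofibrant and $\kk\circ_\PP Y=V$. Since $Y=V\oplus(\overline\PP\circ_\kk V)$, we can describe $\B(Y)$ by trees with leaves labelled by $V$. A top vertex is now labelled by $\overline\PP[1]\oplus\overline\PP$, the second summand coming from $Y$, and every other vertex is labelled by $\overline\PP[1]$.

Filter by the total number of vertices in this description. Apart from the internal differential, the only terms that survive on the associated graded remove the shift at a single top vertex. Each top vertex is then labelled by the cone of the identity of $\overline\PP$, which is contractible as a bimodule. Every nontrivial tree has a top vertex, so it contributes an acyclic complex. Thus the inclusion $V\to\B(Y)$ of the trivial tree is a quasi-isomorphism, and so is its retraction $\epsilon$.

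In general, by \ref{q:model} we may assume that $Y=(\PP\circ_\kk V,d)$ is a cell object. The differential of each generator $x$ is a finite sum of monomials in earlier generators. Define the weight of a monomial to be the sum of the weights of its generators, and recursively give $x$ a weight in $\mathbb N$ larger than that of every monomial in $dx$. Weight then defines exhaustive increasing filtrations on $Y$, on $\B(Y)$ and on $\kk\circ_\PP Y$. The associated graded of $Y$ is the free object $\PP\circ_\kk V$, and that of $\epsilon$ is the map $\epsilon$ for this free object. Both assertions therefore follow from the free case.
\end{proof}

\end{document}
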